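# Extension of holomorphic $\mathbb C^n$-bundles and triviality over thin annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosay proved that a holomorphic $\mathbb C^n$-bundle over a planar domain bounded by Jordan curves extends to the Riemann sphere under two hypotheses: its transition maps are locally constant, and they lie in a group generated by one-parameter groups. We prove an extension theorem, on any Riemann surface, in which the transition maps may depend on the base point and may be arbitrary products of flows and polynomial automorphisms. For polynomial bundles this removes both hypotheses in every dimension. The main new fact is that a bundle over an annulus with polynomial monodromy of degree $d$ is holomorphically trivial when the modulus is at most $1/(32\log d)$, where $d$ also bounds the degree of the inverse. This order of magnitude is optimal. For completely arbitrary transition maps we obtain an extension with all fibres $\mathbb C^n$ that is locally trivial outside a discrete set.

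## 1. Introduction

### Known results

Skoda [13] answered Serre's problem by constructing a non-Stein bundle with fibre $\mathbb C^2$ over a planar domain. Demailly gave examples over the disc [3, 4]. He also showed [3] that the bundle over an annulus with monodromy
$$H_d(z_1,z_2)=(z_2,\;z_2^d-z_1),\qquad d\ge2,$$
is not Stein when the modulus or the degree is large. See [15] for related thresholds with Reinhardt fibres, and [6] for a recent account of Serre's problem.

The best extension theorem I know is the following.

**Theorem (Rosay [11]).** *Let $\Lambda\subset\mathbb C$ be a bounded domain bounded by finitely many disjoint Jordan curves. Let $X\to\Lambda$ be a holomorphic $\mathbb C^n$-bundle whose transition automorphisms are locally constant and lie in a group $\mathbf G$ generated by one-parameter groups. Then $X$ extends to a bundle over the Riemann sphere with transition automorphisms in $\mathbf G$, depending on the base point.*

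By Jung's theorem [8], this covers locally constant polynomial transition maps when $n=2$. Jung's theorem fails for $n=3$ [12]. To my knowledge, it is not known for $n\ge3$ whether every polynomial automorphism is a product of elements of one-parameter groups.

The known way to fill a hole is to solve a Cousin problem in a one-parameter group, or to apply Grauert's theorem [7] in a connected complex Lie group. We give a way that needs no such group.

### New results

"Bundle" means a locally trivial holomorphic fibre bundle with fibre $\mathbb C^n$. A *family* over a complex manifold $U$ is a map $\zeta\mapsto g_\zeta\in\operatorname{Aut}(\mathbb C^n)$ with $g_\zeta(z)$ holomorphic in $(\zeta,z)$. Products of automorphisms are compositions.

* A family is *polynomial* if every $g_\zeta$ is a polynomial automorphism. By Baire's theorem and the identity theorem, the degrees of $g_\zeta^{\pm1}$ are then bounded on each component of $U$.
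* A family is a *flow family* if $g_\zeta=\varphi^1_\zeta$, where $\varphi^t_\zeta$ is a family over $\mathbb C\times U$ with $\varphi^{s+t}_\zeta=\varphi^s_\zeta\varphi^t_\zeta$.

A bundle is *admissible* if it has an atlas whose transition families are locally finite products of polynomial families and flow families.

**Theorem 1.** *Let $S$ be a Riemann surface, $K\subset S$ a closed set, and $X$ an admissible bundle over an open set $\Omega\supset K$. There is a bundle $\widetilde X\to S$ that is isomorphic to $X$ over a neighbourhood of $K$ and trivial over a neighbourhood of $S\setminus\Omega$. Moreover:*

1. *If all factors are flow families with $\varphi^t_\zeta$ in a group $\mathbf G$, then $\widetilde X$ can be given transition automorphisms in $\mathbf G$.*
2. *If $n=2$ and $X$ has polynomial transition families, then so can $\widetilde X$.*

Theorem 1 contains Rosay's theorem (see Section 6). It applies to every bundle with polynomial transition maps, for every $n$, whether or not these maps are locally constant. For $n\ge3$ the new transition maps may be transcendental.

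For a family $g$ over an annulus $A=\{r<|\zeta|<R\}$, write $\zeta=e^{2\pi i\xi}$ and let $\widetilde A$ be the corresponding set of $\xi$. The *suspension* of $g$ is the bundle
$$X(g)=(\widetilde A\times\mathbb C^n)\big/\big((\xi,z)\sim(\xi+1,g_\zeta(z))\big).$$
It is trivial if and only if there is a family $\Psi$ over $\widetilde A$ with
$$\Psi_{\xi+1}=g_\zeta\Psi_\xi. \tag{1}$$
The corresponding trivialization is $(\zeta,y)\mapsto[\xi,\Psi_\xi(y)]$.

**Theorem 2.**

(a) *Let $F$ be a polynomial automorphism of $\mathbb C^n$, and let $d=\max(2,\deg F,\deg F^{-1})$. The bundle $X(F)$ over $\{r<|\zeta|<R\}$ is holomorphically trivial if*
$$\log\frac Rr\le\frac1{32\log d}.$$

(b) *For $d\ge5$, the bundle $X(H_d)$ is not trivial if $\log(R/r)>35/\log(d/4)$.*

Part (a) is the new assertion. Part (b) is a quantitative form of Demailly's obstruction, included to show that (a) is sharp up to an absolute constant.

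In particular, Demailly's bundles are products over thin annuli. This is so although $H_d$ lies in no one-parameter group [2, 11]. The trivialization cannot be polynomial, since $H_d^k=\Psi_k\Psi_0^{-1}$ has unbounded degree.

**Theorem 3.** *Let $S,K,\Omega$ be as in Theorem 1, and let $X\to\Omega$ be any bundle. There is a holomorphic submersion $\widetilde X\to S$, isomorphic to $X$ over a neighbourhood of $K$, with the following properties. It is a topological fibre bundle, every fibre is biholomorphic to $\mathbb C^n$, and it is holomorphically locally trivial outside a closed discrete set. This set is finite if $K$ is compact.*

I do not know whether the exceptional set in Theorem 3 can always be avoided.

**Sources of ideas.** Splitting one hole into several and filling holes by flows are due to Rosay. The homotopy $t^{-1}F(tz)$ is standard in Andersén–Lempert theory [1]. Infinite compositions of automorphisms close to the identity are familiar from Fatou–Bieberbach constructions [5]. The new ingredient is a way to correct approximate solutions of (1) by exactly periodic automorphisms of bounded degree.

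## 2. A nonlinear difference equation

Put $\Sigma_w=\{\xi\in\mathbb C:|\operatorname{Im}\xi|<w\}$.

**Proposition 4.** *Let $\delta\ge2$ be an integer and $0<w\le1/(100\log\delta)$. Let $P_{\xi,s}$ be a family over $\Sigma_w\times\mathbb C^m$ such that*

* *$P_{\xi+1,s}=P_{\xi,s}$ and $P_{\xi,0}=\mathrm{id}$;*
* *$P_{\xi,s}(z)$ and $P_{\xi,s}^{-1}(z)$ are polynomials in $(s,z)$ of total degree at most $\delta$.*

*Let $\sigma:\mathbb C\to\mathbb C^m$ be entire, with $|\sigma(\xi)|\le Ce^{C|\xi|}$ for some $C$. Then there is a family $\Psi$ over $\Sigma_w$ such that*
$$\Psi_{\xi+1}=P_{\xi,\sigma(\xi)}\Psi_\xi. \tag{2}$$

*Proof.* Set
$$a=100\log\delta,\qquad \kappa=\delta^4,\qquad N_j=(2\kappa)^j,\qquad \varepsilon_j=e^{-4\kappa^2N_j}\qquad(j\ge0).$$
We construct $\Psi$ on the rectangle
$$\Pi=\{\xi\in\Sigma_w:-1/8<\operatorname{Re}\xi<9/8\}.$$
Constants $C$ and $O(\cdot)$ may depend on the data and on a compact set in which $\xi$ varies. They never depend on $j$ or $N$.

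**Step 1. Holomorphic step functions.** For $\xi=x+iy\in\Sigma_w$ we have $|ay|<1$, so
$$\operatorname{Re}\cosh(a\xi)=\cosh(ax)\cos(ay)\ge\tfrac12\cosh(ax).$$
For $N\ge1$ define
$$\theta_N(\xi)=\frac1{c_N}\int_{-\infty}^0e^{-N\cosh(a(\xi+t))}\,dt,\qquad c_N=\int_{\mathbb R}e^{-N\cosh(at)}\,dt .$$
This function is holomorphic on $\Sigma_w$. Cauchy's theorem gives $\theta_N(\xi)+\theta_N(-\xi)=1$. Integrating over $|t|\le1/a$ gives $c_N\ge(2/a)e^{-2N}$.

For $u,v\ge0$ we have $\cosh(u+v)\ge\cosh u+\cosh v-1$. Using this in the integral when $x\le0$, and the symmetry when $x>0$, we get
$$|\theta_N(\xi)-\mathbf 1_{x>0}|\le C\exp\big(2N-\tfrac N2\cosh(ax)\big).$$
Our choice of $a$ gives
$$\tfrac12\cosh(a/8)-2\ge\tfrac14\delta^{25/2}-2\ge4\delta^8=4\kappa^2 .$$
Consequently, with constants uniform on $\Sigma_w$,
$$|\theta_N(\xi)|\le Ce^{2N}, \tag{3}$$
$$|\theta_N(\xi)-\mathbf 1_{x>0}|\le Ce^{-4\kappa^2N}e^{-\frac12\cosh(ax)}\qquad\text{if }|x|\ge1/8. \tag{4}$$

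**Step 2. Periodic parameters.** Define holomorphic maps $\Sigma_w\to\mathbb C^m$ by
$$u_j(\xi)=\theta_{N_j}(\xi-\tfrac14)\,\sigma(\xi-1),\qquad v_j(\xi)=\theta_{N_j}(\xi-\tfrac34)\,\sigma(\xi-1),$$
$$p_j(\xi)=\sum_{\ell\in\mathbb Z}(u_j-v_j)(\xi+\ell),\qquad q_j(\xi)=\sum_{\ell\in\mathbb Z}(u_{j+1}-v_j)(\xi+\ell).$$
By (4) and the growth bound on $\sigma$, the series converge locally uniformly. Thus $p_j$ and $q_j$ are holomorphic and exactly $1$-periodic.

Let $\xi\in\Pi$ and $\ell\ne0$. Then $\operatorname{Re}(\xi+\ell)<1/8$ or $\operatorname{Re}(\xi+\ell)>7/8$. So (4) applies to both step functions in the $\ell$-th term, with the same limiting value $0$ or $1$. Summing over $\ell\neq0$ gives
$$p_j=u_j-v_j+O(\varepsilon_j),\qquad q_j=u_{j+1}-v_j+O(\varepsilon_j)\qquad\text{on }\Pi .$$
If $\operatorname{Re}\xi\le1/2$, then $v_j=O(\varepsilon_j)$. If $\operatorname{Re}\xi\ge1/2$, then $u_{j+1}-u_j=O(\varepsilon_j)$. Hence, on $\Pi$,
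$$\begin{aligned}
|u_{j+1}-q_j|+|p_j-u_j|&\le C\varepsilon_j&&\text{if }\operatorname{Re}\xi\le1/2,\\
|u_{j+1}-u_j|+|q_j-p_j|&\le C\varepsilon_j&&\text{if }\operatorname{Re}\xi\ge1/2.
\end{aligned}\tag{5}$$
By (3) and $2N_{j+1}=4\kappa N_j$, we also have
$$|u_j|+|u_{j+1}|+|p_j|+|q_j|\le Ce^{4\kappa N_j}. \tag{6}$$

**Step 3. The iteration.** Define families
$$T^j_\xi=P_{\xi,u_j(\xi)},\qquad B^j_\xi=P^{-1}_{\xi,q_j(\xi)}P_{\xi,p_j(\xi)},\qquad \Psi^j=T^jB^{j-1}\cdots B^0,$$
with $\Psi^0=T^0$. Since every $B^i$ is periodic,
$$\Psi^j_{\xi+1}=T^j_{\xi+1}(T^j_\xi)^{-1}\Psi^j_\xi. \tag{7}$$
Also $\Psi^{j+1}=E^j\Psi^j$, where $E^j=T^{j+1}B^j(T^j)^{-1}$.

For $\mathbf s=(s_1,s_2,s_3,s_4)\in(\mathbb C^m)^4$ put
$$Q_\xi(\mathbf s)=P_{\xi,s_1}P_{\xi,s_2}^{-1}P_{\xi,s_3}P_{\xi,s_4}^{-1}.$$
Then
$$E^j=Q(u_{j+1},q_j,p_j,u_j),\qquad (E^j)^{-1}=Q(u_j,p_j,q_j,u_{j+1}).$$
The map $Q_\xi(\mathbf s)$ is the identity on each of the two subspaces
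$$\{s_1=s_2,\ s_3=s_4\}\qquad\text{and}\qquad\{s_1=s_4,\ s_2=s_3\}.$$
By (5), both parameter points above lie within $C\varepsilon_j$ of the union of these subspaces.

Now $Q_\xi(\mathbf s)(z)$ is a polynomial in $(\mathbf s,z)$ of total degree at most $\kappa$, with coefficients locally bounded in $\xi$. Therefore
$$|Q_\xi(\mathbf s)(z)-Q_\xi(\mathbf s')(z)|\le C|\mathbf s-\mathbf s'|\,(1+|\mathbf s|+|\mathbf s'|+|z|)^{\kappa-1}.$$
Together with (6), this gives, for all $z\in\mathbb C^n$ and locally uniformly in $\xi\in\Pi$,
$$|(E^j_\xi)^{\pm1}(z)-z|\le C\varepsilon_je^{4\kappa(\kappa-1)N_j}(1+|z|)^{\kappa-1}\le Ce^{-N_j}(1+|z|)^\kappa. \tag{8}$$

**Step 4. Convergence.** By (8),
$$1+|E^j_\xi(z)|\le(C+1)(1+|z|)^\kappa.$$
Induction shows that on each compact subset of $\Pi\times\mathbb C^n$ there is a constant $C'$ with $\log(1+|\Psi^j|)\le C'\kappa^j$. Applying (8) again,
$$|\Psi^{j+1}-\Psi^j|\le C\exp\big(-(2\kappa)^j+C'\kappa^{j+1}\big).$$
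The right side is summable. So $\Psi^j$ converges locally uniformly to a holomorphic map $\Psi:\Pi\times\mathbb C^n\to\mathbb C^n$.

To treat the inverses, fix a compact subset of $\Pi$ and a radius $\rho$. Choose $J$ with
$$\sum_{i\ge J}Ce^{-N_i}(2+\rho)^\kappa\le1.$$
By (8), for every $j>J$ the map $(E^J)^{-1}\cdots(E^{j-1})^{-1}$ sends $\{|z|\le\rho\}$ into $\{|z|\le\rho+1\}$. Hence the maps
$$(\Psi^j)^{-1}=(\Psi^J)^{-1}(E^J)^{-1}\cdots(E^{j-1})^{-1}$$
are locally uniformly bounded on $\Pi\times\mathbb C^n$. By Montel's theorem a subsequence converges locally uniformly. Passing to the limit in $\Psi^j(\Psi^j)^{-1}=(\Psi^j)^{-1}\Psi^j=\mathrm{id}$ shows that every $\Psi_\xi$ is an automorphism.

**Step 5. The equation.** If $|\operatorname{Re}\xi|<1/8$, then (4) gives $u_j(\xi)\to0$ and $u_j(\xi+1)\to\sigma(\xi)$. Passing to the limit in (7) proves (2) for these $\xi$. They form the overlap $\Pi\cap(\Pi-1)$. Hence (2) extends $\Psi$ consistently to all integer translates of $\Pi$, and so to $\Sigma_w$. ∎

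## 3. Proof of Theorem 2

### Part (a)

Write
$$F(z)=e^\gamma\big(v+L\,G(z)\big),$$
where $\gamma\in\mathbb C$, $v\in\mathbb C^n$, $L\in SL_n(\mathbb C)$, and $G(z)=z+O(|z|^2)$. Both $G$ and $G^{-1}$ have degree at most $d$.

The map $G_t(z)=t^{-1}G(tz)$ is a polynomial in $(t,z)$, of degree at most $d-1$ in $t$ and at most $d$ in $z$. It satisfies $G_0=\mathrm{id}$, and its inverse is $(G^{-1})_t$.

By a theorem of Wang and Wu [14], every matrix in $SL_n(\mathbb C)$ is a product of four matrices $I+M_i$ with $M_i^2=0$. Factor $L$ in this way and put
$$L_t=(I+tM_1)\cdots(I+tM_4).$$
Then $L_0=I$, $L_1=L$, and $L_t^{\pm1}$ are polynomials in $t$ of degree at most $4$. (Elementary matrices would also do, at the cost of a constant depending on $n$.)

For $s\in\mathbb C^3$ define
$$P_s(z)=s_1v+L_{s_2}G_{s_3}(z),\qquad \sigma(\xi)=(e^{-\gamma\xi},\,1,\,e^{\gamma\xi}).$$
Then $P_0=\mathrm{id}$. The total degree of $P_s(z)$ is at most $2d+3$. That of
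$$P_s^{-1}(z)=(G^{-1})_{s_3}\big(L_{s_2}^{-1}(z-s_1v)\big)$$
is at most $6d-1$. Moreover
$$P_{\sigma(\xi)}(z)=e^{-\gamma(\xi+1)}F(e^{\gamma\xi}z).$$

Since $6d\le d^4$, Proposition 4 applies with $\delta=6d$ and $w=1/(400\log d)$. If $\Psi$ is the resulting family, then $\Psi'_\xi=e^{\gamma\xi}\Psi_\xi$ satisfies $\Psi'_{\xi+1}=F\Psi'_\xi$ on $\Sigma_w$. This strip covers an annulus with
$$\log(R/r)=4\pi w=\frac{\pi}{100\log d}>\frac1{32\log d}.$$
Up to a dilation of the base, $X(F)$ depends only on $R/r$. This proves (a). ∎

### Part (b)

The mechanism, expansion of hulls played against subharmonicity, is that of Skoda and Demailly. Write $H=H_d$ and suppose that $\Psi_{\xi+1}=H\Psi_\xi$ on $\Sigma_w$.

The function $u(\xi,z)=|\Psi_\xi^{-1}(z)|$ is continuous and plurisubharmonic, is an exhaustion on each fibre, and satisfies $u(\xi+1,Hz)=u(\xi,z)$. Let $\Delta(t)$ be the closed bidisc of radius $e^t$ centred at $0$. Where $u(\xi,0)<c$, put
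$$r_c(\xi)=\sup\{t:u(\xi,\cdot)<c\text{ on }\Delta(t)\}.$$
This is the logarithm of a Hartogs radius of the pseudoconvex set $\{u<c\}$, so it is superharmonic. It is finite, and it tends to $+\infty$ locally uniformly as $c\to\infty$.

We claim that, for $\xi$ in a given compact set and $c$ large,
$$r_c(\xi)\ge\tfrac d2\min\{r_c(\xi-1),r_c(\xi+1)\}-1. \tag{9}$$
Take a large $t$ below this minimum. Then $u(\xi,\cdot)<c$ on the two sets
$$H\Delta(t)=\{|z_1|\le e^t,\ |z_1^d-z_2|\le e^t\},\qquad H^{-1}\Delta(t)=\{|z_2|\le e^t,\ |z_2^d-z_1|\le e^t\}.$$
The map $f(z)=(z_1^d-z_2,\ z_2^d-z_1)$ is proper. Hence
$$U(y)=\max_{f(z)=y}u(\xi,z)$$
is continuous and plurisubharmonic on $\mathbb C^2$.

Put $Y=2^{-d-1}e^{d^2t}$. If $|f_1(z)|\le1$ and $|z_1|>e^t$, then $|z_2|\ge|z_1|^d/2$, and so $|f_2(z)|>Y$ when $t$ is large. Thus $U<c$ on $\{|y_1|\le1,\ |y_2|\le Y\}$. By symmetry, $U<c$ on $\{|y_1|\le Y,\ |y_2|\le1\}$.

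The maximum of $U$ on a bidisc is a convex function of the logarithms of its radii. So $U<c$ on the bidisc of radius $Y^{1/2}$. That bidisc contains $f(\Delta(dt/2-1))$, which proves (9).

Let $N=\lfloor4/w\rfloor+1$, so that $4/N<w$. For real $x$, let $m(x)$ be the minimum of $r_c$ on $\{|\xi-x|\le1/N\}$. For large $c$ we have $r_c\ge0$ on $\{|\operatorname{Re}\xi|\le5,\ |\operatorname{Im}\xi|\le4/N\}$.

For $|x|\le1$, the minimum principle on $1/N\le|\xi-x|\le4/N$ gives $r_c\ge m(x)/2$ on $|\xi-x|\le2/N$. Hence $m(x\pm1/N)\ge m(x)/2$, and so $m(\pm1)\ge2^{-N}m(0)$. By (9),
$$m(0)\ge d\,2^{-N-1}m(0)-1.$$
Letting $c\to\infty$ gives $d\le2^{N+1}\le2^{4/w+2}$. Therefore
$$4\pi w\le\frac{16\pi\log2}{\log(d/4)}<\frac{35}{\log(d/4)}.$$
This proves (b). ∎

## 4. Proof of Theorem 1

### Gluing along a graph

Let $\Gamma$ be a locally finite graph in a Riemann surface. Suppose that each edge $e$ has a chosen side and a *label* $g_e$, which is a family defined near the closed edge.

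These data define a bundle over the complement of the vertices. Cover that set by the complement of $\Gamma$ and by pairwise disjoint thin neighbourhoods of the open edges. As transition family take $g_e$ on the chosen side of $e$, and the identity on the other side. There are no triple overlaps.

Suppose that an annulus or a punctured disc is cut into sectors by $k$ edges whose labels are defined on all of it. Say that, in counterclockwise order, the fibre coordinates before and after the $i$-th edge are related by $z_{\rm before}=g_i(z_{\rm after})$. Continuing the coordinate of the first sector along the universal cover identifies the bundle with
$$X(g_1\cdots g_k). \tag{10}$$

A bundle over a punctured neighbourhood of $p$ has a *puncture of type $g$* if, in a coordinate disc centred at $p$, it is isomorphic to $X(g)$ for a family $g$ defined on the **whole** disc.

### Step 1. Extension outside a discrete set

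This step does not use admissibility.

Choose a locally finite smooth triangulation of $S$ so fine that every closed triangle meeting $K$ lies in a chart of the given atlas of $X$. Call these triangles *marked*, and choose such a chart for each of them. Their union $M$ is closed, and $K\subset\operatorname{int}M\subset M\subset\Omega$.

Label each edge between two marked triangles by the corresponding transition family of $X$. Label all other edges by the identity. Away from the vertices, the resulting bundle is isomorphic to $X$ over $\operatorname{int}M$ and is trivial over $S\setminus M$. It therefore extends across the vertices in these two open sets.

The remaining vertices lie in $\partial M\subset\Omega\setminus K$. They form a closed discrete set, which is finite if $K$ is compact. By (10), each is a puncture of some type $g$, where $g$ is a finite product of transition families of $X$.

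All later changes take place in a locally finite collection of disjoint small closed discs in $\Omega\setminus K$, one around each of these vertices. The changes therefore preserve the isomorphism with $X$ near $K$ and the triviality near $S\setminus\Omega$.

### Step 2. Splitting a puncture

Consider a puncture of type $g$, with a small coordinate disc identified with the unit disc $\mathbb D$. Suppose that $g=g_1\cdots g_k$, where the $g_i$ are families on $\mathbb D^*=\mathbb D\setminus\{0\}$.

Choose points $p_1,\dots,p_k$ in counterclockwise order on $|\zeta|=1/2$. Join $p_i$ radially to $\partial\mathbb D$, and label this edge $g_i$. This defines a bundle over $\mathbb D\setminus\{p_1,\dots,p_k\}$. By (10), it is isomorphic to $X(g)$ over $1/2<|\zeta|<1$, so we can glue it to our bundle there.

Thus **a puncture of type $g_1\cdots g_k$ can be replaced by $k$ punctures of types $g_1,\dots,g_k$.**

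Call a family *normalized* if $g_\zeta(z)=z+O(|z|^2)$ for every $\zeta$. Near any point $p$, any family can be written as
$$g_\zeta(z)=c(\zeta)+e^{M_0}e^{M_1(\zeta)}g^0_\zeta(z), \tag{11}$$
with $g^0$ normalized. Here $c(\zeta)=g_\zeta(0)$, $e^{M_0}=g_p'(0)$, and $M_1(\zeta)=\log\big(g_p'(0)^{-1}g_\zeta'(0)\big)$. So $g$ is locally the product of three affine flow families and a normalized family. The last factor is polynomial if $g$ is.

Since $X$ is admissible, we may now assume that the type of each puncture is either a flow family or a normalized polynomial family.

### Step 3. Filling the punctures

If $g_\zeta=\varphi^1_\zeta$ is a flow family, then $\Psi_\xi=\varphi^\xi_\zeta$, with $\zeta=e^{2\pi i\xi}$, solves (1). So $X(g)$ is trivial over the punctured disc.

Suppose that $g$ is a normalized polynomial family on $\mathbb D$, with $\deg g_\zeta^{\pm1}\le d$. Set
$$P_{\xi,s}(z)=s^{-1}g_\zeta(sz),\qquad \zeta=\tfrac12e^{2\pi i\xi},\quad s\in\mathbb C,$$
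with $P_{\xi,0}=\mathrm{id}$. Proposition 4 applies with $\delta=2d$, $\sigma\equiv1$, and $w$ sufficiently small. It shows that $X(g)$ is trivial over a thin annulus around $|\zeta|=1/2$.

In both cases the bundle is trivial over an annulus $r_1<|\zeta|<r_2$. Discard the part over $|\zeta|\le r_1$, and glue in the trivial bundle over $|\zeta|<r_2$. Doing this at every puncture gives $\widetilde X$.

### The additional assertions

In case 1, no polynomial factors are needed. Every identification made above is a product of transition families of $X$, of their factors, of maps $\varphi^\xi_\zeta$, and of their inverses. All of these take values in $\mathbf G$.

In case 2, we use the Jung–van der Kulk theorem [8, 9]: over any field, a polynomial automorphism of the plane is a product of affine maps and shears $(z_1,z_2+q(z_1))$. Apply it to the type $g$ of a puncture from Step 1, over the field of meromorphic germs at that puncture. The factors are families on a small punctured disc, so Step 2 applies.

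The shears are flow families with polynomial flows. By (11), one more splitting reduces the affine factors to affine flow families. Only the flow case of Step 3 is then used, and all transition maps remain polynomial. ∎

## 5. Proof of Theorem 3

Apply Step 1 of Section 4. Split each puncture according to (11), and fill the punctures of flow type. It remains to add a central fibre to $X(g)\to\mathbb D^*$, where $g$ is an arbitrary normalized family on $\mathbb D$.

The formula $G(t,\zeta,z)=t^{-1}g_\zeta(tz)$ defines a family over $\mathbb C\times\mathbb D$, equal to the identity at $t=0$. The change of fibre coordinate $z\mapsto z/\zeta$ identifies $X(g)$ with $X(\tilde g)$, where $\tilde g_\zeta=G(\zeta,\zeta,\cdot)$.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\zeta=e^{2\pi i\xi}$ with $0\le\operatorname{Re}\xi\le1$, put
$$T(\zeta,z)=G\big(\chi(\operatorname{Re}\xi)\zeta,\ \zeta,\ z\big).$$
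Then $(\zeta,z)\mapsto[\xi,T(\zeta,z)]$ is a well-defined diffeomorphism $\mathbb D^*\times\mathbb C^n\to X(\tilde g)$, biholomorphic on fibres. Use it to transfer the complex structure to $\mathbb D^*\times\mathbb C^n$. We extend this structure to the topological space $\mathbb D\times\mathbb C^n$.

A $C^1$ section $z(\zeta)$ is holomorphic for the transferred structure exactly when
$$\partial_{\bar\zeta}z+\mu(\zeta,z)=0,\qquad\text{where }\ \mu=(D_zT)^{-1}\partial_{\bar\zeta}T.$$
The map $\mu$ is smooth on $\mathbb D^*\times\mathbb C^n$ and holomorphic in $z$. Since $\zeta\,\partial_{\bar\zeta}[\chi(\operatorname{Re}\xi)]$ is bounded, $\mu$ is bounded on $\{0<|\zeta|\le1/2\}\times B_\rho$ for every ball $B_\rho=\{|z|<\rho\}$. By Cauchy's estimates, so is $D_z\mu$.

Fix $\rho>1$. For $|\zeta|<\epsilon$ and $y\in B_{\rho+1}$, consider the equation
$$Z(\zeta,y)=y-\frac1\pi\int_{|\eta|<\epsilon}\frac{\mu(\eta,Z(\eta,y))}{\zeta-\eta}\,dA(\eta).$$
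This is the classical integral equation method for constructing holomorphic coordinates (compare [10]).

The Cauchy transform on this disc has norm at most $2\epsilon$ for the supremum norm. For small $\epsilon$, the right side is therefore a contraction on the set of continuous maps $Z$ that are holomorphic in $y$ and satisfy $|Z-y|\le1$. Its fixed point satisfies $Z-y=O(\epsilon)$, and hence $D_yZ-I=O(\epsilon)$ on $B_\rho$.

For small $\epsilon$, the map
$$(\zeta,y)\mapsto(\zeta,Z(\zeta,y)),\qquad|\zeta|<\epsilon,\ y\in B_\rho, \tag{12}$$
is thus a homeomorphism onto an open set containing $\{0\}\times B_{\rho-1}$.

By the usual regularity of the Cauchy transform, $Z$ is Hölder continuous in $\zeta$, and then $C^1$ for $\zeta\ne0$. There it satisfies $\partial_{\bar\zeta}Z+\mu(\zeta,Z)=0$. So (12) is biholomorphic onto its image away from $\zeta=0$, for the transferred structure.

Take the maps (12), for all $\rho$, as additional charts. Their transition maps are continuous and are holomorphic off $\zeta=0$. By Riemann's extension theorem they are holomorphic.

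We obtain a complex structure on $\mathbb D\times\mathbb C^n$ for which the projection to $\mathbb D$ is a holomorphic submersion. Since $Z(0,y)$ is holomorphic in $y$, the central fibre is $\mathbb C^n$ with its standard structure. Adding such a fibre at each remaining puncture proves the theorem. ∎

## 6. Consequences

**Corollary 5.** *Let $\Lambda$ be as in Rosay's theorem. Suppose that $X\to\Lambda$ has locally constant transition maps in the group generated by all one-parameter groups and all polynomial automorphisms of $\mathbb C^n$. Then $X$ extends to a bundle over the Riemann sphere.*

*Proof.* Remove from the sphere one point of each component of the complement of $\overline\Lambda$, and call the result $\Omega$. By the Schoenflies theorem, $\Lambda\hookrightarrow\Omega$ is a homotopy equivalence. The monodromy representation of $X$ therefore defines an admissible extension to $\Omega$. Apply Theorem 1 with $K=\overline\Lambda$. ∎

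The same argument, with assertion 1 of Theorem 1, recovers Rosay's theorem including its conclusion about $\mathbf G$.

For polynomial monodromy, the holes can be arbitrary nondegenerate continua, and each can be filled by a single product.

**Corollary 6.** *Let $\Lambda$ be a domain in the Riemann sphere whose complement has finitely many components $E_1,\dots,E_N$, none of them a point. Every bundle over $\Lambda$ with locally constant polynomial transition maps extends to a bundle over the sphere that is trivial over a neighbourhood of each $E_i$.*

*Proof.* Let $f_i$ map the complement of $E_i$ conformally onto $\mathbb D$. For $r$ close to $1$, the collars $A_i=\{r<|f_i|<1\}$ are disjoint and lie in $\Lambda$. Over $A_i$ the bundle is the suspension of a fixed polynomial automorphism. By Theorem 2(a), it is trivial there once $r$ is close enough to $1$. Glue in the trivial bundle over the open set $A_i\cup E_i$. ∎

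Point components must be excluded. By Theorem 2(b), $X(H_5)$ is not trivial over any punctured disc, so it does not extend across the puncture. For the same reason, Theorem 1 cannot assert that $\widetilde X\cong X$ over all of $\Omega$.

**Corollary 7.** *Every polynomial automorphism $F$ of $\mathbb C^n$ is the period map of a differential equation $dz/d\xi=V(\xi,z)$, where $V$ is holomorphic on $\Sigma_w\times\mathbb C^n$ and $1$-periodic in $\xi$, and every solution exists on all of $\Sigma_w$. One can take $w=1/(400\log d)$, with $d$ as in Theorem 2.*

*Proof.* Section 3, applied to $F^{-1}$, gives a family $\Psi$ over $\Sigma_w$ with $\Psi_{\xi+1}=F^{-1}\Psi_\xi$. Put $\Phi_\xi=\Psi_0\Psi_\xi^{-1}$. Then $\Phi_0=\mathrm{id}$ and $\Phi_{\xi+1}=\Phi_\xi F$. The field $V(\xi,\cdot)=(\partial_\xi\Phi_\xi)\circ\Phi_\xi^{-1}$ is therefore periodic. Its solutions are the maps $\xi\mapsto\Phi_\xi(z)$, and its period map is $\Phi_1=F$. ∎
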